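# Frequency thresholds for amplitude death in Van der Pol oscillators with delayed position coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Van der Pol oscillators with nonlinearity parameter $k$ that act on each other through their delayed positions. Two identical, symmetrically coupled oscillators never undergo amplitude death, so the death islands reported for that system do not exist. For a general pair with couplings of equal sign we find all death islands explicitly. They require an effective frequency difference greater than $k$ and, for identical oscillators, a coupling ratio greater than $2+\sqrt3$. Both constants are optimal. On every undirected network, death requires a spread of effective frequencies greater than $k/100$, whatever the size, the weights and the delay.

## 1 Introduction

Interacting self-sustained oscillators are used to model chemical reactors, biological rhythms, electronic circuits and lasers. One possible outcome of the interaction is amplitude death: the rest state, unstable for each unit, becomes stable for the coupled system [1, 2]. With instantaneous dissipative coupling this needs a large enough difference of frequencies [3]. A delay in such a coupling removes that need [4], and distributing the delay enlarges the death regions [5]. A known obstruction, the odd number limitation [6], does not apply to the Van der Pol oscillator, which has zero or two positive real eigenvalues. A single Van der Pol oscillator can in fact be stabilized by delayed feedback of its own position [7]. Pairs have been studied with delayed velocity coupling [8], with delayed position coupling [9], and with both couplings and a delayed self-connection [10]. For two identical oscillators with delayed position coupling, Datta [11] derived the Hopf curves and reported a sequence of death islands, identified numerically for one set of parameters.

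We show that the origin is unstable in those islands, and we determine what position coupling does need in order to cause death. Theorem 1 excludes death on every directed or undirected network with equal effective frequencies. Theorem 2 gives a necessary and sufficient condition for a pair, and Theorem 4 shows that the resulting thresholds are optimal. Theorem 3 gives a threshold for all undirected networks that does not deteriorate with their size. To our knowledge, these thresholds and the network results are new.

## 2 Formulation

We take $N$ oscillators,

$$\ddot x_i+k(x_i^2-1)\dot x_i+\omega_i^2x_i+\sum_{j}C_{ij}\big(x_j(t-\tau)-x_i(t)\big)=0,\tag{1}$$

where $k>0$, $\tau>0$, and the real matrix $\mathbf C=(C_{ij})$ has zero diagonal. The model of [11] is the case $N=2$, $\omega_1=\omega_2=\omega$, $C_{12}=C_{21}=C>0$. Put

$$a_i=\omega_i^2-\sum_jC_{ij},\qquad P_i(\lambda)=\lambda^2-k\lambda+a_i,\qquad \Omega_i^2=a_i-\frac{k^2}{4}.$$

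When $\Omega_i^2>0$, the roots of $P_i$ are $k/2\pm i\Omega_i$, and we call $\Omega_i>0$ the *effective frequency*. Variations about the origin proportional to $e^{\lambda t}$ exist when

$$\Delta(\lambda)=\det\big(\operatorname{diag}(P_i(\lambda))+e^{-\lambda\tau}\mathbf C\big)=0.\tag{2}$$

Let $\sigma$ be the largest real part of a root. The origin of (1) is locally exponentially stable if $\sigma<0$ and unstable if $\sigma>0$ [12]. As in [11], amplitude death means $\sigma<0$.

**A bound on the logarithmic derivative.** Let $f(s)=\sum_{m=0}^n p_m(s)e^{-ms\tau}$, where the $p_m$ are complex polynomials and $\deg p_m<\deg p_0$ for $m\ge1$. If $f$ has no zero in $\operatorname{Re}s\ge\xi$, then

$$\operatorname{Re}\frac{f'(s)}{f(s)}\ge-\frac{n\tau}{2}\qquad(\operatorname{Re}s\ge\xi).\tag{3}$$

It suffices to prove this on the line $\operatorname{Re}s=\xi$, and by translation we may take $\xi=0$. The function $B(s)=e^{-n\tau s}\,\overline{f(-\bar s)}/f(s)$ is analytic and bounded in the closed right half-plane, and $|B|=1$ on the imaginary axis. The Phragmén–Lindelöf principle gives $|B|\le1$. The inward derivative of $\log|B|$ on the axis is $-n\tau-2\operatorname{Re}(f'/f)$, and it must be nonpositive. This proves (3).

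Inequality (3) is a form of the classical Gauss–Lucas property of entire functions [13]. The use of that property as an obstruction to delayed stabilization is due to Kharitonov et al. [14].

**Equal effective frequencies.** Suppose that all $P_i$ equal one polynomial $P$. Then $\Delta=\prod_j(P+\mu_je^{-\lambda\tau})$, where the $\mu_j$ are the eigenvalues of $\mathbf C$. Let $p$ be a root of $P$ with largest real part, so that $\operatorname{Re}p\ge k/2$.

If $\sigma<\operatorname{Re}p$, then every $\mu_j$ is nonzero. Applying (3) to each factor at $\lambda=p$ gives

$$\operatorname{Re}\frac{P'(p)e^{p\tau}}{\mu_j}\ge\frac\tau2>0 .$$

Thus all the $\mu_j$ lie in one open half-plane whose boundary passes through $0$. This contradicts $\sum_j\mu_j=\operatorname{tr}\mathbf C=0$, and we obtain the following.

**Theorem 1.** *If $a_1=\dots=a_N$, then $\sigma\ge k/2$ for every $\mathbf C$ and every $\tau$. In particular, the origin in the model of [11] is unstable for all parameter values.*

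**Boundary curves for a pair.** Let $N=2$, $K=C_{12}C_{21}>0$ and $Q=P_1P_2$. Then $\Delta=Q-Ke^{-2\lambda\tau}$. If $\sigma<0$, then $\Delta>0$ on $[0,\infty)$. Hence $K<a_1a_2$, and neither $P_j$ has a nonnegative real root. The roots of $P_j$ add up to $k$, so $\Omega_j^2>0$. We assume these necessary conditions from here on.

For $w>0$ write $Q(iw)=\sqrt{q(w^2)}\,e^{-i\Phi(w)}$, where

$$q(u)=\prod_{j=1}^2\big[(u-b_j)^2+c_j^2\big],\qquad b_j=a_j-\frac{k^2}2,\qquad c_j=k\Omega_j,$$

$$\Phi(w)=\sum_{j=1}^2\operatorname{arccot}\frac{a_j-w^2}{kw}.$$

Here $\operatorname{arccot}$ takes values in $(0,\pi)$, so $\Phi$ increases from $0$ to $2\pi$. Put $\psi(w)=2w\tau-\Phi(w)$. Then

$$G(iw):=\frac{\Delta(iw)}{Q(iw)}=1-\frac{K}{\sqrt{q(w^2)}}\,e^{-i\psi(w)}.$$

A root lies at $iw$ exactly when $q(w^2)=K^2$ and $\psi(w)\in2\pi\mathbb Z$. Suppose that there is no such root. We count the unstable roots in the usual way, by crossings (compare [15]).

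Since $q$ is a quartic and $q(0)>K^2$, the set $E=\{w>0:q(w^2)\le K^2\}$ consists of at most two compact intervals. The curve $G(iw)$, $w\ge0$, starts on the positive real axis and ends at $1$. It meets the negative real axis exactly when $w\in E$ and $\psi(w)\in2\pi\mathbb Z$, and it crosses clockwise when $\psi$ is increasing. As $Q$ has four roots in the right half-plane, the argument principle shows that $\Delta$ has

$$Z=4+2\sum_{[w',w'']}\left(\left\lfloor\frac{\psi(w'')}{2\pi}\right\rfloor-\left\lfloor\frac{\psi(w')}{2\pi}\right\rfloor\right)\tag{4}$$

roots there, the sum being over the components of $E$.

Each term is at least $-1$, because $\psi(w'')-\psi(w')>-2\pi$. Thus $Z=0$ exactly when there are two components $[w_1,w_2]$ and $[w_3,w_4]$ and integers $m,n$ with

$$\psi(w_2)<2\pi m<\psi(w_1),\qquad \psi(w_4)<2\pi n<\psi(w_3).\tag{5}$$

Here $m,n\ge0$, since $\psi>-2\pi$. Conversely, four distinct positive roots $w_l$ of $q(w^2)=K^2$ force $q(0)>K^2$, that is, $K<a_1a_2$. Also, (5) prevents any $\psi(w_l)$ from being a multiple of $2\pi$. So these conditions imply death.

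Two restrictions follow. By Rolle's theorem $q'$ has three simple real zeros, and at the middle one, $u_*$, we have $q>K^2$ and $q''<0$. Take $b_1\le b_2$ and put

$$X=u_*-b_1,\qquad Y=b_2-u_*,\qquad d=X+Y=\Omega_2^2-\Omega_1^2.$$

The equation $q'(u_*)=0$ reads $X/(X^2+c_1^2)=Y/(Y^2+c_2^2)$. The case $X=Y=0$ would give $q''>0$, so $X,Y>0$. Call the common value $1/R$. Then $c_1^2=X(R-X)$, $c_2^2=Y(R-Y)$, and

$$0>\tfrac12(\log q)''(u_*)=\frac1{R^2}\left(\frac RX+\frac RY-4\right).$$

Hence $R<4XY/d\le d$. The Cauchy–Schwarz and arithmetic–geometric mean inequalities now give

$$k(\Omega_1+\Omega_2)=c_1+c_2\le\sqrt{d(2R-d)}<d,\qquad K<\sqrt{q(u_*)}=R\sqrt{XY}<\frac{d^2}2 .$$

We have proved the following.

**Theorem 2.** *Let $N=2$ and $K>0$. Amplitude death occurs if and only if $a_1,a_2>k^2/4$, the equation $q(w^2)=K^2$ has four distinct positive roots $w_1<w_2<w_3<w_4$, and for some integers $m,n\ge0$*

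$$\max\{t_1(m),t_3(n)\}<\tau<\min\{t_2(m),t_4(n)\},\qquad t_l(m)=\frac{2\pi m+\Phi(w_l)}{2w_l}.$$

*Death implies*

$$|\Omega_1-\Omega_2|>k\qquad\text{and}\qquad C_{12}C_{21}<\tfrac12(a_1-a_2)^2.\tag{6}$$

*If $\omega_1=\omega_2$, the second inequality says that one coupling exceeds the other in magnitude by a factor greater than $2+\sqrt3$.*

**Undirected networks.** Now let $N$ be arbitrary and $\mathbf C$ symmetric, with weights of either sign. In general (2) no longer splits into scalar factors, so we work with the logarithm of the whole determinant. Put $s=\lambda-k/2=x+iy$, $A=e^{-k\tau/2}\mathbf C$ and $\boldsymbol\Omega^2=\operatorname{diag}(\Omega_i^2)$. As a function of $s$,

$$\Delta=\det\big(s^2+\boldsymbol\Omega^2+e^{-s\tau}A\big).$$

Suppose that $\Delta$ has no zero in $x\ge-\gamma$, where $\gamma>0$. For real $s\ge0$ the matrix is symmetric and invertible, and it is positive definite for large $s$. Hence $\boldsymbol\Omega^2+A$ is positive definite, and every $\Omega_i^2$ is positive. Let $\Omega_-$ and $\Omega_+$ be the smallest and largest effective frequencies. We call $[\Omega_-,\Omega_+]$ the *window*, and we prove in four steps that its width $W$ satisfies

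$$W>\gamma/50.\tag{7}$$

*Step 1: a derivative bound independent of $N$ and $\tau$.* Let $L=N^{-1}\log\Delta$ on $x>-\gamma$, with the branch that is real on the real axis. Call $y_n=n\pi/\tau$, $n\ge0$, the *grid points*.

On the line $y=y_n$, $n\ge1$, the matrix $\boldsymbol\Omega^2+e^{-s\tau}A$ is real and symmetric, with continuous real eigenvalues $\xi_j(x)$. Thus $\operatorname{Im}L$ is the mean of the continuous arguments of the nonvanishing factors $s^2+\xi_j(x)$, each argument tending to $0$ as $x\to\infty$. Every factor has imaginary part $2xy_n$. Its argument therefore lies in $(0,\pi)$ for $x>0$, and in $(-\pi,0)$ or $(\pi,2\pi)$ for $x<0$. Consequently

$$0\le\operatorname{Im}L(iy_n)\le\pi,\qquad -\pi<\operatorname{Im}L(x+iy_n)<2\pi.\tag{8}$$

By (3), $\partial_y\operatorname{Im}L=\operatorname{Re}L'\ge-\tau/2$. Comparing with the grid lines above and below, and using conjugate symmetry, we get $|\operatorname{Im}L|<5\pi/2$ throughout $x>-\gamma$. So $g=e^{L/5}$ has positive real part there. The Schwarz–Pick lemma gives $|g'(iy)|\le\operatorname{Re}g(iy)/\gamma$, and hence

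$$|L'(iy)|\le5/\gamma.\tag{9}$$

*Step 2: a sum rule.* On $x>0$ define

$$\Psi=L-\frac1N\sum_j\log(s^2+\Omega_j^2),$$

real on the real axis. It extends continuously to $x=0$, apart from logarithmic singularities at $\pm i\Omega_j$. For $y\ge0$, the difference $\operatorname{Im}L(iy)-\operatorname{Im}\Psi(iy)$ is $0$ below the window, is $\pi$ above it, and lies in $[0,\pi]$ inside it.

For large $|s|$ we have $\Psi=N^{-1}\operatorname{tr}\log(1+M)$, where $M=e^{-s\tau}(s^2+\boldsymbol\Omega^2)^{-1}A$. Since $A$ has zero diagonal, $\operatorname{tr}M=0$, and so $\Psi=O(|s|^{-4}e^{-2\tau x})$. Therefore $e^{s\tau}\sinh(s\tau)\Psi(s)=O(|s|^{-4})$ in the right half-plane, and its integral along the imaginary axis vanishes by Cauchy's theorem.

Let $\theta=\theta(y)\in[0,\pi)$ be $y\tau$ reduced modulo $\pi$. Taking real parts and using conjugate symmetry gives a sum rule similar to Bode's integral [16]:

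$$\int_0^\infty J(y)\sin\theta\,dy=0,\qquad J(y)=\sin\theta\,\operatorname{Re}\Psi(iy)+\cos\theta\,\operatorname{Im}\Psi(iy).\tag{10}$$

*Step 3: the integrand is nonnegative outside the window.* For $y\ge0$ outside the window, $\boldsymbol\Omega^2-y^2$ is definite. Hence $(\boldsymbol\Omega^2-y^2)^{-1}A$ has continuous real eigenvalues $\eta_j(y)$. We claim that no factor $1+\eta_je^{-iy\tau}$ is negative, and that, with principal logarithms,

$$\Psi(iy)=\frac1N\sum_j\operatorname{Log}\big(1+\eta_je^{-iy\tau}\big).\tag{11}$$

The claim holds for large $y$, and at $y=0$ because $\boldsymbol\Omega^2+A$ is positive definite. The factors never vanish, and they can be negative only at grid points.

Suppose that $y_n>\Omega_+$ is the largest point with a negative factor. As $y\downarrow y_n$, the argument of each such factor tends to $+\pi$. Then (11) gives $\operatorname{Im}L(iy_n)>\pi$, contrary to (8). Suppose instead that $y_n<\Omega_-$ is the smallest such point. As $y\uparrow y_n$ the arguments tend to $-\pi$, which gives $\operatorname{Im}L(iy_n)<0$, again contrary to (8). This proves the claim. In particular, $\operatorname{Im}\Psi=0$ at the grid points outside the window.

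For $0<\theta<\pi$, each factor has the form $e^{-i\theta}(e^{i\theta}\pm\eta_j)$. Its logarithm is $\log(\sin\theta/\sin\beta_j)+i(\beta_j-\theta)$ for some $\beta_j\in(0,\pi)$. Let $\beta$ be the mean of the $\beta_j$. Convexity of $-\log\sin$ gives

$$\beta=\theta+\operatorname{Im}\Psi\in(0,\pi),\qquad \operatorname{Re}\Psi\ge\log\frac{\sin\theta}{\sin\beta}.\tag{12}$$

Therefore, outside the window,

$$J\ge\sin\theta\log\frac{\sin\theta}{\sin\beta}+(\beta-\theta)\cos\theta=\int_\theta^\beta\frac{\sin(u-\theta)}{\sin u}\,du\ge1-\cos(\operatorname{Im}\Psi)\ge0.\tag{13}$$

*Step 4: a narrow window cannot balance the sum rule.* Rescale time so that $\gamma=5$. Then $|L'(iy)|\le1$ by (9). Suppose, contrary to (7), that $W\le0.1$. Put $v(y)=\operatorname{Im}L(iy)$ and $\chi(y)=y\tau+v(y)$.

Let $y_n$ be the last grid point below the window. We have $v=0$ there, and $v=\pi$ at the first grid point above the window. Hence $\pi\le W+2\pi/\tau$, and so $\tau<3$.

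Off the grid, (12) says that $\chi=\pi\lfloor y\tau/\pi\rfloor+\beta$ below the window and $\chi=\pi\lfloor y\tau/\pi\rfloor+\pi+\beta$ above it. If the window contained a grid point, $\chi$ would increase by at least $\pi$ across the window. This is impossible, since $(\tau+1)W<0.4$. So the window lies in $(y_n,y_{n+1})$, and it contains a point $y_*$ with $\chi(y_*)=(n+1)\pi$. Writing $\theta_*=\theta(y_*)$, we have $v(y_*)=\pi-\theta_*$.

Comparison with $v(y_n)=0$ and $v(y_{n+1})=\pi$ gives $\pi-\theta_*\le\theta_*/\tau$ and $\theta_*\le(\pi-\theta_*)/\tau$. Hence

$$\tau\le\frac2\pi\min\{\theta_*,\pi-\theta_*\}\le S:=\sin\theta_* .$$

Every $y$ with $\delta=|y-y_*|<1$ therefore lies in $(y_n,y_{n+1})$ and satisfies

$$(1-\delta)S\le\sin\theta\le(1+\delta)S.\tag{14}$$

For $0.1<\delta<1$, take $y=y_*-\delta$ if $\theta_*\le\pi/2$, and $y=y_*+\delta$ otherwise. This point is outside the window, and $\operatorname{Im}\Psi$ equals $v$ in the first case and $v-\pi$ in the second. In both cases $\pi/2-\delta\le|\operatorname{Im}\Psi|<\pi$, so (13) gives $J\ge1-\sin\delta\ge1-\delta$. The part of (10) outside the window is thus at least

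$$S\int_{0.1}^1(1-\delta)^2\,d\delta=0.243\,S.\tag{15}$$

Now let $y$ lie in the window, and put $y'=\Omega_++0.1$. Then $|\Omega_j^2-y^2|\le|\Omega_j^2-y'^2|$ for all $j$. By (9), (12) and (14),

$$\operatorname{Re}\Psi(iy)\ge\operatorname{Re}\Psi(iy')-0.2\ge\log(0.8S)-0.2>\log S-0.43 .$$

It follows that $\sin\theta\operatorname{Re}\Psi\ge1.1\,S\log S-0.43>-0.84$.

Also $|\chi(y)-\chi(y_*)|\le(\tau+1)W\le0.2$, so $\operatorname{Im}\Psi(iy)$ is within $0.2$ of the interval $[-\theta,\pi-\theta]$. Both $-\theta\cos\theta$ and $(\pi-\theta)\cos\theta$ are at least $-\sin\theta$. Hence $\cos\theta\operatorname{Im}\Psi\ge-1.2$.

Thus $J>-2.04$ almost everywhere in the window, and the window contributes at least $-0.1\times1.1S\times2.04>-0.225\,S$ to (10). Together with (15), this makes the integral (10) positive, a contradiction. This proves (7).

Since $\gamma$ may be any number in $(0,k/2-\sigma)$, we obtain the following.

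**Theorem 3.** *Let $\mathbf C$ be symmetric. If some $a_i\le k^2/4$, then $\sigma\ge k/2$. Otherwise*

$$\sigma\ge\frac k2-50\,(\Omega_+-\Omega_-).$$

*For every $N$, all weights and every delay, amplitude death requires $\Omega_+-\Omega_->k/100$.*

The theorem also holds when $m_iC_{ij}=m_jC_{ji}$ for some positive numbers $m_i$, because a diagonal similarity then makes $\mathbf C$ symmetric.

## 3 Results

**The islands of [11].** In that model, within the range of $C$ considered there, $E$ is the single interval $[\lambda_{I2},\lambda_{I1}]$ in the notation of [11]. The curves $\tau_2(n,C)$ and $\tau_1(n,C)$ are $\psi(\lambda_{I2})=2\pi n$ and $\psi(\lambda_{I1})=2\pi n$. For $\tau_2(n,C)<\tau<\tau_1(n,C)$, formula (4) gives $Z=2$. The Hopf curves of [11] are therefore correct, but in the regions between them only one of the two unstable pairs of roots has been stabilized.

**The thresholds are optimal.** Fix $\omega>0$ and let $k\to0$ in such a way that

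$$\bar a=\frac{a_1+a_2}2\to\omega^2,\qquad\frac{|a_1-a_2|}{2k\omega}\to D>1,\qquad\frac{K}{(k\omega)^2}\to\kappa .$$

Put $w^2=\bar a+k\omega\nu$. Uniformly for bounded $\nu$,

$$\frac{q(w^2)}{(k\omega)^4}\to(\nu^2-D^2+1)^2+4D^2,\qquad\Phi(w)\to\pi+F(\nu),$$

where $F(\nu)=\arctan(\nu+D)+\arctan(\nu-D)$. If $2D<\kappa<D^2+1$, the limiting quartic equals $\kappa^2$ at four simple roots $-\nu_4<-\nu_3<\nu_3<\nu_4$. These give the four roots $w_l$ for small $k$.

As $\kappa\downarrow2D$, both $\nu_3$ and $\nu_4$ tend to $\nu_*=\sqrt{D^2-1}$. Direct substitution gives $F(\nu_*)=\arctan\nu_*$ and $F'(\nu_*)=1$, so $F(\nu)/\nu$ has positive derivative at $\nu_*$. Consequently, for any $D_0>1$ and all $(D,\kappa)$ close enough to $(D_0,2D_0)$ with $\kappa>2D$, there is a $\zeta>0$ such that

$$F(\nu_3)/\nu_3<\zeta<F(\nu_4)/\nu_4 .$$

Choose $2\tau\sqrt{\bar a}=(2m+1)\pi$, with the integer $m$ depending on $k$ so that $k\tau\to\zeta$. Since $w=\sqrt{\bar a}+k\nu/2+o(k)$, we get

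$$\psi(w)-2\pi m\to\zeta\nu-F(\nu).$$

This odd function has signs $+,-,+,-$ at the four roots. So (5) holds with $n=m$ for small $k$, and death occurs.

We apply this in two cases.

- Let $\omega_1=\omega$, $\omega_2=\omega+\rho k$ and $C_{12}=C_{21}=C$. If $\rho>1$, take $D=\rho$ and $C=k\omega\sqrt\kappa$, with $\kappa$ slightly above $2\rho$. If $0\le\rho<1$, the second inequality in (6) forces $C=O(k)$. Then $|\Omega_1-\Omega_2|/k\to\rho$, which violates the first inequality.
- Let $\omega_1=\omega_2=\omega$ and $C_{12}=rC_{21}$ with $r>2+\sqrt3$. Then $D_0=(r-1)^2/(2r)>1$. The choice $C_{21}=2Dk\omega/(r-1)$ gives $\kappa=2D^2/D_0$, and any $D$ slightly above $D_0$ works.

**Theorem 4.** *Fix $\omega>0$.*

*(a) Consider a symmetrically coupled pair with frequencies $\omega$ and $\omega+\rho k$. If $\rho>1$, then for all sufficiently small $k$ death occurs for some $C>0$ and $\tau>0$. If $0\le\rho<1$, then for all sufficiently small $k$ it occurs for none.*

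*(b) Consider two identical oscillators with $C_{12}=rC_{21}$ and $r\ge1$. If $r>2+\sqrt3$, then for all sufficiently small $k$ death occurs for some $C_{21}>0$ and $\tau>0$. If $r\le2+\sqrt3$, it occurs for no $k$, coupling strength or delay.*

**An island for $\omega=1$ and $k=0.1$.** We keep the oscillators of [11] and take $C_{12}=0.5$, $C_{21}=0.09$ and $\tau=5.6$. Then $K^2=2.025\times10^{-3}$ and

$$q(u)=\big[(u-0.495)^2+0.004975\big]\big[(u-0.905)^2+0.009075\big].$$

Sign changes of $q-K^2$ bracket the four roots. Since $\Phi$ is increasing, its values at the ends of each bracket bound $\psi(w_l)=11.2\,w_l-\Phi(w_l)$. The arithmetic is elementary:

| $l$ | bracket for $w_l^2$ | $10^3q$ at its ends | bound on $\psi(w_l)$ |
|---|---|---|---|
| 1 | $(0.43,\,0.44)$ | $2.159,\ 1.802$ | $>7.34-0.98=6.36$ |
| 2 | $(0.63,\,0.64)$ | $1.965,\ 2.062$ | $<8.96-2.86=6.10$ |
| 3 | $(0.79,\,0.80)$ | $2.052,\ 1.970$ | $>9.95-3.54=6.41$ |
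| 4 | $(0.93,\,0.94)$ | $1.884,\ 2.091$ | $<10.86-4.69=6.17$ |

As $2\pi\approx6.283$, condition (5) holds with $m=n=1$. These parameters lie in a death island.

## 4 Summary and Conclusions

With delayed position coupling, delay cannot replace a difference of frequencies, as it can with dissipative coupling. When the effective frequencies are equal, the origin is unstable with growth rate at least $k/2$ on every network. For a pair with couplings of equal sign, Theorem 2 lists all the death islands, and the optimal thresholds are a frequency difference of $k$ and, for identical oscillators, a coupling ratio of $2+\sqrt3$. As noted in [11], unequal delays in a pair enter only through their mean, so these results cover that case too.

For undirected networks of any size, the least frequency spread that permits death is of order $k$. Theorems 3 and 4 place the best universal constant between $1/100$ and $1$. We have not determined its exact value, nor whether such a threshold holds for directed networks with unequal frequencies. The death results concern local stability and make no claim about the basin of attraction.
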